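# Kingman's bound for the $M/GI/n$ queue with up to eleven servers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first-come-first-served (FCFS) $M/GI/n$ queue at traffic intensity $\rho<1$. A long-standing conjecture asserts that the steady-state mean number of waiting jobs is at most $(1+c_S^2)/(2(1-\rho))$, where $c_S$ is the coefficient of variation of the service time. We prove this for every $n\le 11$, every load, and every service distribution with finite variance. The constant is best possible.

The proof combines two explicit two-moment bounds that hold for all $n$. The first comes from a stochastic comparison in which time is measured by cumulative idleness. The second comes from an exact embedding of the $M/GI/1$ workload in the $n$-server dynamics, together with an insensitive formula for the marginal cost of a job. For arbitrary $n$, these bounds give the conjecture when the mean number of idle servers is at most $2$ or at least $1+\sqrt{2n\log n}$. We do not settle the full conjecture for $n\ge 12$.

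**Keywords:** multi-server queues, Kingman's bound, stochastic comparison, Halfin–Whitt regime, intertwining, Erlang loss formula.

## 1. Introduction.

Kingman [11] bounded the mean queue length of a single-server queue by a simple function of two moments. His bound holds at every load and is exact to leading order in heavy traffic. With a fixed number of servers, the same heavy-traffic behavior was established by Köllerström [12]. Whether the *inequality* also extends to several servers has been asked since the 1970s, notably by Daley [3]. Li and Goldberg [13] review the history.

For Poisson arrivals, the proposed bound on the steady-state mean number $q$ of waiting jobs is

$$q\le \frac{1+c_S^2}{2(1-\rho)}. \tag{1}$$

This is the Poisson case of the form stated in [13].

Much of the recent progress grew out of work on the regime of Halfin and Whitt [8], in which $\rho=1-Bn^{-1/2}$. Gamarnik and Goldberg [5] bounded the queue by a system in which artificial jobs keep every server busy. Goldberg [6] added server breakdowns in order to bound the probability of delay. He also asked what such comparisons give for a fixed $n$, and whether they can capture true constants.

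Li and Goldberg [13] used the system of [5] to obtain $q\le C/(1-\rho)$ uniformly in $n$. Their constant exceeds $10^{21}$ and requires a moment of order $2+\epsilon$. Hong [9] reduced the constant to the supremum of the mean residual service time, when that supremum is finite. Both papers leave (1) open.

**Question 1.** Does (1) hold for multi-server queues under the sole assumption of finite variance?

### 1.1. Our contribution.

We answer Question 1 affirmatively for all $n\le11$. For larger $n$ we answer it outside an explicit range of loads. We use two arguments.

The first keeps the artificial jobs of [5, 6], but gives them the *residual life* distribution of the service time. With this choice, the remaining service times seen when a server becomes idle have a product form. We then compare the original and modified systems at equal values of cumulative idleness, rather than at equal times. This removes the overshoot caused by long artificial jobs.

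The second argument constructs random states on which the $n$-server dynamics act exactly as an $M/GI/1$ queue with one fast server. The resulting identity for $q$ contains a single unknown term, the marginal cost of a job. We bound this term below by an explicit multiple of $q$ itself, where the multiplier is a reciprocal Erlang loss probability.

### 1.2. Outline of paper.

Section 2 states our results, and Section 3 collects preliminaries. Sections 4 and 5 prove the two bounds, and Section 6 combines them. Section 7 compares our results with the literature, and Section 8 lists open questions. One monotonicity lemma is proved in the appendix, Section 9.

## 2. Main results.

Jobs arrive in a Poisson process of rate $\lambda<n$. Service times are i.i.d. copies of a random variable $S>0$ with distribution $G$. We choose the time unit so that $\mathbb E[S]=1$, and assume $\mathbb E[S^2]<\infty$. Let

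$$\rho=\frac\lambda n,\qquad \beta=n-\lambda,\qquad r=\frac{\mathbb E[S^2]}2=\frac{1+c_S^2}{2}.$$

Thus $\beta$ is the mean number of idle servers. If $W$ is the stationary waiting time, then $q=\lambda\mathbb E[W]$ by Little's law. For $j\ge0$, let

$$\gamma_j=\sum_{k=0}^j\frac{j!}{(j-k)!\,\lambda^k}.$$

This is the reciprocal of the Erlang loss probability with $j$ servers and offered load $\lambda$.

**Theorem 1.** *If $n\le 11$, then (1) holds for every $\rho<1$ and every service distribution with finite variance.*

Theorem 1 follows from the next two bounds. In both, $\rho^2r/(1-\rho)$ is the Pollaczek–Khinchine mean queue length for a single server of speed $n$.

**Theorem 2.** *For all $n\ge1$ and $\rho<1$,*
$$q\le \frac{\rho^2r}{1-\rho}+(n-1)(1-\rho)\,r.$$

**Theorem 3.** *For all $n\ge1$ and $\rho<1$,*
$$q\le \frac{\rho^2r}{1-\rho}\cdot\frac{1+(n-1)(1-\rho)}{1+(\gamma_{n-1}-1)(1-\rho)}.$$

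Theorem 2 is effective near critical loading, and Theorem 3 is effective away from it.

**Corollary 1.** *For arbitrary $n$, inequality (1) holds if $\beta\le2$, and also if*
$$\gamma_{n-1}\ge (n-1)\rho^2-\rho. \tag{2}$$
*If $\beta\ge1+\sqrt{2n\log n}$, then the stronger bound $q\le\rho^2r/(1-\rho)$ holds.*

## 3. Preliminaries.

### 3.1. Reduction to bounded service times.

Replace $S$ by $\min(S,K)$ and let $K\to\infty$. The stationary waiting time is the increasing limit of waiting times in systems started empty in the remote past. Each of these is continuous and increasing in the service times. Hence the truncated stationary waiting times increase to $W$.

The bounds in Theorems 2 and 3 are continuous functions of the scale-free parameters $\rho$ and $c_S$. It therefore suffices to prove them when $S\le K$ for some constant $K$. We assume this in Sections 3–5.

### 3.2. The workload vector.

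Let $w(t)\in\mathbb R_+^n$ be the Kiefer–Wolfowitz vector [10], whose coordinates are the amounts of work assigned to the servers. Each positive coordinate decreases at unit rate. An arrival with service time $x$ waits $\min w$ and changes the state to $w\oplus x$, obtained by adding $x$ to a smallest coordinate.

All functions of the state will be symmetric, and inequalities between states refer to their sorted versions. We work on the invariant set
$$\mathcal X=\{w\ge0:\ \max w-\min w\le K\}.$$
When two systems receive the same input, the dynamics preserve order and do not increase the supremum distance.

Write $|w|=\sum_iw_i$ and $V(t)=|w(t)|$. Let $I(t)$ be the number of zero coordinates, and let $J(t)=\int_0^tI(s)\,ds$. If $\Xi(t)$ is the work arriving in $(0,t]$, then

$$V(t)=|w(0)|+\Xi(t)-nt+J(t). \tag{3}$$

By (3) and Wald's identity, a zero coordinate appears within mean time $|w(0)|/\beta$. At that moment all coordinates are at most $K$. The system then empties if there is no arrival for $K$ time units. Repeating this trial shows that the mean time to empty from $w\in\mathcal X$ is at most $C(1+\max w)$, for a constant $C$ depending on the queue.

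The process is therefore positive recurrent and regenerative. Its stationary law has all moments finite [10], and $W$ has the stationary distribution of $\min w$.

### 3.3. Residual lives.

Let $R_1,R_2,\dots$ be i.i.d. with density $\mathbb P(S>x)$, independent of everything else. Their mean is $r$.

**Lemma 1.** *Let $F$ be a symmetric, locally bounded, measurable function on $\mathbb R^j$. Then $y\mapsto\mathbb EF(y+R_1,\dots,y+R_j)$ is absolutely continuous, with derivative*
$$j\big(\mathbb EF(y+S,y+R_2,\dots,y+R_j)-\mathbb EF(y,y+R_2,\dots,y+R_j)\big).$$

*Proof.* For smooth $\varphi$,
$$\mathbb E\varphi'(y+R_1)=\mathbb E\int_0^S\varphi'(y+x)\,dx=\mathbb E\varphi(y+S)-\varphi(y).$$
Applying this in each coordinate proves the claim for smooth $F$. After integration in $y$, the claim is an equality of compactly supported finite signed measures. It therefore extends to measurable $F$. ∎

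## 4. Proof of the bound near critical loading.

In this section we prove Theorem 2. In steady state $\mathbb E[I]=\beta$. Define
$$\kappa=\mathbb E[VI]/\beta,$$
the mean workload seen by idle capacity.

Rate conservation for $V^2$ gives $\beta\mathbb E[V]=\lambda r+\mathbb E[VI]$. Brumelle's formula [2] gives $\mathbb E[V]=q+\lambda r$. Consequently,

$$q=\frac{\lambda r}{\beta}+\kappa-\lambda r. \tag{4}$$

This is a familiar work decomposition; see [1, 4, 7] for related identities. By (4), Theorem 2 is equivalent to

$$\kappa\le(n-1)r. \tag{5}$$

### 4.1. Measuring time by idleness.

For $v\ge0$ and $w\in\mathcal X$, let
$$T_v=\inf\{t:J(t)>v\},\qquad h_v(w)=\mathbb E_w[V(T_v)]-\kappa.$$
Stopping (3) at $t\wedge T_v$ shows that $\beta\mathbb E_w[T_v]\le|w|+v$. Wald's identity then yields

$$\mathbb E_w[V(T_v)]=|w|+v-\beta\,\mathbb E_w[T_v]. \tag{6}$$

Some coordinate vanishes at time $T_v$, so $|h_v|\le nK$. Moreover,
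$$\int_0^LV(T_v)\,dv=\int_0^{T_L}V(t)I(t)\,dt,\qquad J(T_L)=L.$$
The regenerative ergodic theorem and bounded convergence therefore give

$$\lim_{L\to\infty}\frac1L\int_0^Lh_v(w)\,dv=0. \tag{7}$$

**Lemma 2.** *If $w'\ge w$ and $x=|w'|-|w|$, then $h_v(w')\ge h_{v+x}(w)$.*

*Proof.* Give both systems the same input, and mark quantities of the larger system with primes. By monotonicity and (3),
$$0\le V'(t)-V(t)=x+J'(t)-J(t).$$
Hence $J(t)>v+x$ implies $J'(t)>v$, so that $T_v'\le T_{v+x}$. By (6),
$$h_v(w')-h_{v+x}(w)=\beta\,\mathbb E[T_{v+x}-T'_v]\ge0.\qquad∎$$

### 4.2. An artificial job of residual length.

Let
$$\pi=(0,R_2,\dots,R_n),\qquad H(v)=\mathbb Eh_v(\pi).$$
Giving the idle server in $\pi$ an artificial job of length $R_1$ produces the state $(R_1,\dots,R_n)$.

**Lemma 3.** *For all $v\ge0$, we have $H(v)\ge\rho\,\mathbb Eh_v(R_1,\dots,R_n)$.*

*Proof.* Let $\sigma$ be the first time at which a coordinate vanishes. Since no idleness accumulates before $\sigma$, we have $h_v(w)=\mathbb E_w[h_v(w(\sigma))]$. For $\alpha>0$, put
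$$F(w)=\mathbb E_w\big[e^{-\alpha\sigma}h_v(w(\sigma))\big].$$
For $y\ge0$, define
$$\begin{aligned}
a(y)&=\mathbb EF(y,\,y+R_2,\dots,y+R_n),\\
b(y)&=\mathbb EF(y+R_1,\,y+R_2,\dots,y+R_n),\\
c(y)&=\mathbb EF(y+S,\,y+R_2,\dots,y+R_n).
\end{aligned}$$

Conditioning on the first arrival gives
$$a(y)=e^{-(\lambda+\alpha)y}a(0)+\lambda\int_0^ye^{-(\lambda+\alpha)(y-s)}c(s)\,ds.$$
Thus $a'=\lambda(c-a)-\alpha a$ almost everywhere. Lemma 1 gives $b'=n(c-a)$. It follows that $(na-\lambda b)'=-n\alpha a$. Since $|F(w)|\le nKe^{-\alpha\min w}$, integration yields

$$na(0)-\lambda b(0)=n\alpha\int_0^\infty a(y)\,dy. \tag{8}$$

We now let $\alpha\downarrow0$. The left side of (8) tends to $nH(v)-\lambda\mathbb Eh_v(R_1,\dots,R_n)$.

For the right side, let $\sigma_y$ be the value of $\sigma$ when the initial state is $\pi+y\mathbf 1$. Then $\sigma_y\ge y$. By (3),
$$|n\sigma_y-\Xi(\sigma_y)-ny|\le nK,$$
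so the strong law gives $\sigma_y/y\to n/\beta$. Substitute $y=z/\alpha$ and apply dominated convergence, with dominating function a multiple of $e^{-z}$. The right side of (8) then equals
$$n\alpha\int_0^\infty e^{-\alpha ny/\beta}\,\mathbb Eh_v(\pi+y\mathbf 1)\,dy+o(1).$$

By Lemma 2, $\mathbb Eh_v(\pi+y\mathbf 1)\ge H(v+ny)$. The bounded function $H$ has Cesàro mean zero by (7), so its Abel means also tend to zero. The limit of the right side of (8) is therefore nonnegative. ∎

### 4.3. Proof of Theorem 2.

Apply Lemma 2 with $w=\pi$ and $w'=(R_1,\dots,R_n)$. Since $R_1$ is independent of $\pi$, Lemma 3 gives
$$H(v)\ge\rho\,\mathbb EH(v+R_1).$$
Iterating, we obtain $H(0)\ge-\rho^knK$ for every $k$. Hence $H(0)\ge0$.

The state $\pi$ has an idle server, so $T_0=0$ and $H(0)=(n-1)r-\kappa$. This proves (5). ∎

## 5. Proof of the bound away from critical loading.

In this section we prove Theorem 3. The case $n=1$ is the Pollaczek–Khinchine formula, so we assume $n\ge2$.

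### 5.1. The marginal cost of a job.

Let
$$U_T(w)=\lambda\,\mathbb E_w\int_0^T\min w(t)\,dt,$$
the expected total wait of the jobs arriving in $[0,T]$. Define
$$\Psi(w)=\lim_{T\to\infty}\big(U_T(w)-U_T(\mathbf 0)\big),\qquad M(w)=\mathbb E\Psi(w\oplus S)-\Psi(w).$$
Thus $M(w)$ is the expected extra waiting that one additional job imposes on later arrivals.

The limit defining $\Psi$ is increasing. Under a common input, waiting times from two initial states differ by at most the supremum distance between those states. They coincide once the system started from the coordinatewise maximum has emptied. By Section 3.2, $\Psi$ is therefore finite and locally Lipschitz on $\mathcal X$, with at most quadratic growth.

The Markov property gives $U_{T+t}(w)=U_t(w)+\mathbb E_wU_T(w(t))$. Also $U_{T+t}(\mathbf 0)-U_T(\mathbf 0)\to qt$. Hence
$$\Psi(w)=U_t(w)+\mathbb E_w\Psi(w(t))-qt.$$
Letting $t\downarrow0$, we obtain Poisson's equation

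$$\frac{d}{ds}\Psi\big((w-s\mathbf 1)^+\big)\Big|_{s=0+}+\lambda M(w)=q-\lambda\min w. \tag{9}$$

The derivative in (9) is continuous in $w$, because all the other terms are.

The next lemma evaluates $M$ on the product-form states of the Erlang loss system [15]. The answer depends on $G$ only through $q$.

**Lemma 4.** *For $0\le j\le n-1$, let $M_j=\mathbb EM(R_1,\dots,R_j,0,\dots,0)$. Then $\lambda M_j=\gamma_jq$.*

*Proof.* Average (9) over the state $(R_1,\dots,R_j,0,\dots,0)$, whose minimum is zero. Apply Lemma 1 at $y=0$ to
$$F(x_1,\dots,x_j)=\Psi(x_1^+,\dots,x_j^+,0,\dots,0).$$
This shows that the averaged derivative in (9) equals $-jM_{j-1}$, read as zero when $j=0$. Thus $\lambda M_j=q+jM_{j-1}$. The claim follows because $\gamma_0=1$ and $\gamma_j=1+(j/\lambda)\gamma_{j-1}$. ∎

We also need the fact that delaying all servers by the same amount cannot lower the marginal cost. Its proof is in the appendix.

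**Lemma 5.** *If $w\in\mathcal X$, $\min w=0$ and $y\ge0$, then $M(w+y\mathbf 1)\ge M(w)$.*

### 5.2. An embedded single-server queue.

For $i=2,\dots,n$, enlarge $R_i$ to a pair $(A_i,R_i)$ consisting of the age and residual life of a stationary renewal interval. The pairs are independent, and $(A_i,A_i+R_i)$ has law
$$\mathbf 1\{0<a<x\}\,da\,G(dx).$$
In particular, $\mathbb E[A_i]=r$. For $u\ge0$, define the random state
$$\Lambda_u=\pi+\frac{u+A_2+\dots+A_n}{n}\,\mathbf 1.$$

Draining every server for time $s$ changes $u$ to $u-ns$, as long as $u-ns\ge0$. The next lemma shows that, in distribution, an arrival changes $u$ to $u+S$. This is an intertwining relation in the sense of Rogers and Pitman [14].

**Lemma 6.** *Let $S$ be independent of the pairs $(A_i,R_i)$. Up to the order of coordinates, $\Lambda_u\oplus S$ and $\Lambda_{u+S}$ have the same distribution.*

*Proof.* Let $S_1,\dots,S_n$ be i.i.d. copies of $S$. On the hyperplane $\{\ell\in\mathbb R^n:\sum_i\ell_i=u\}$, use Lebesgue measure in the coordinates $(\ell_1-\ell_i)_{i\ge2}$. This measure is invariant under permutations. Let $D$ be the part of the hyperplane on which
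$$\max_i\ell_i<\min_i(\ell_i+S_i).$$
For a bounded symmetric measurable $F$, we compute
$$\Gamma=\mathbb E\int_DF(\ell_1+S_1,\dots,\ell_n+S_n)\,d\ell$$
in two ways. Ties have measure zero in both computations.

First consider the part of $D$ on which $\ell_1$ is the largest of the $\ell_i$. The variables $a_i=\ell_1-\ell_i$, $i\ge2$, range over $\prod_{i\ge2}(0,S_i)$, and
$$n\ell_1=u+\sum_{i\ge2}a_i,\qquad \ell_i+S_i=\ell_1+(S_i-a_i).$$
This part contributes $\mathbb EF(\Lambda_u\oplus S_1)$. By symmetry, it also contributes $\Gamma/n$.

Next consider the part of $D$ on which $z=\ell_1+S_1$ is the smallest of the $\ell_i+S_i$. The variables $a_i=z-\ell_i$, $i\ge2$, range over the same box, and
$$nz=u+S_1+\sum_{i\ge2}a_i,\qquad \ell_i+S_i=z+(S_i-a_i).$$
This part contributes $\mathbb EF(\Lambda_{u+S_1})$. By symmetry, it too contributes $\Gamma/n$. ∎

### 5.3. Proof of Theorem 3.

Let $\Phi(u)=\mathbb E\Psi(\Lambda_u)$. Lemma 6 gives
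$$\mathbb EM(\Lambda_u)=\mathbb E\Phi(u+S)-\Phi(u).$$
We also have $\lambda\mathbb E[\min\Lambda_u]=\rho(u+(n-1)r)$. Averaging (9) over $\Lambda_u$ shows that $\Phi$ is continuously differentiable on $[0,\infty)$, with

$$n\Phi'(u)=\lambda\big(\mathbb E\Phi(u+S)-\Phi(u)\big)+\rho\big(u+(n-1)r\big)-q. \tag{10}$$

Let $V_1$ be the stationary workload of a single server of speed $n$ with the same input. Then $\mathbb P(V_1=0)=1-\rho$ and $\mathbb E[V_1]=\rho r/(1-\rho)$, and all moments of $V_1$ are finite. Stationarity gives
$$\lambda\,\mathbb E[\Phi(V_1+S)-\Phi(V_1)]=n\,\mathbb E[\Phi'(V_1);\,V_1>0].$$
Averaging (10) over $u=V_1$ therefore yields the exact identity

$$q+(1-\rho)\,n\Phi'(0)=\frac{\rho^2r}{1-\rho}+\rho(n-1)r. \tag{11}$$

It remains to bound $\Phi'(0)$ from below. The state $\Lambda_0$ is obtained from $\pi$ by a common nonnegative shift. By Lemmas 5 and 4,
$$\lambda\,\mathbb EM(\Lambda_0)\ge\lambda\,\mathbb EM(\pi)=\gamma_{n-1}q.$$
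Equation (10) at $u=0$ now gives
$$n\Phi'(0)\ge(\gamma_{n-1}-1)q+\rho(n-1)r.$$
Substituting this in (11), we obtain
$$q\big[1+(\gamma_{n-1}-1)(1-\rho)\big]\le\frac{\rho^2r}{1-\rho}+\rho^2(n-1)r,$$
which is the assertion of the theorem. ∎

## 6. Proof of Corollary 1 and Theorem 1.

*Proof of Corollary 1.* The right side of Theorem 2 equals
$$\frac r{1-\rho}+(\beta-2)r.$$
Hence (1) holds when $\beta\le2$.

The right side of Theorem 3 is at most $r/(1-\rho)$ exactly when
$$\rho^2+(n-1)\rho^2(1-\rho)\le\rho+(1-\rho)\gamma_{n-1}.$$
This rearranges to (2).

Finally, Theorem 3 gives $q\le\rho^2r/(1-\rho)$ whenever $\gamma_{n-1}\ge n$. Keep a single term of the sum defining $\gamma_{n-1}$, and use $\log(i/\lambda)\ge(i-\lambda)/n$ for $\lambda<i\le n$. For $\beta\ge1$ this gives
$$\log\gamma_{n-1}\ge\sum_{\lambda<i\le n-1}\log\frac i\lambda\ge\frac1n\sum_{k\ge1}(\beta-k)^+\ge\frac{(\beta-1)^2}{2n}.$$
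The last expression is at least $\log n$ when $\beta\ge1+\sqrt{2n\log n}$. ∎

*Proof of Theorem 1.* By Corollary 1, it suffices to verify (2) for $3\le n\le11$ and $\lambda\le n-2$. The left side of (2) decreases in $\lambda$. The right side increases in $\lambda$ wherever it is positive. It is therefore enough to check $\lambda=n-2$, where direct evaluation gives the following.

| $n$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|---|---|---|
| $\gamma_{n-1}$ is at least | 5 | 4.75 | 4.85 | 5.02 | 5.21 | 5.40 | 5.59 | 5.77 | 5.95 |
| $(n-1)\rho^2-\rho$ is at most | 0 | 0.25 | 0.84 | 1.56 | 2.35 | 3.19 | 4.07 | 4.96 | 5.88 |

Thus (2) holds in every case. ∎

## 7. Comparison to other bounds from the literature.

### 7.1. Sharpness.

Since $\kappa\ge0$, identity (4) gives the lower bound
$$q\ge\frac{\rho r}{1-\rho}-\lambda r,$$
which goes back to Brumelle [1]. For fixed $n$, it follows that $(1-\rho)q\to r$ as $\rho\uparrow1$. The constant in (1) therefore cannot be reduced, for any $n$ or any service distribution.

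### 7.2. Bounds uniform in $n$.

The bound of Li and Goldberg [13] covers all $n$ and general renewal arrivals. It needs more than two service moments and has a very large constant.

For Poisson arrivals, Hong [9] proves, under regularity assumptions, that
$$q\le \frac{R^{\max}}{1-\rho},\qquad R^{\max}=\sup_{t}\mathbb E[S-t\mid S\ge t].$$
The quantity $r$ is an average of the same mean residual lives, so $r\le R^{\max}$. For lognormal or Pareto service times $R^{\max}$ is infinite, while our results apply whenever the variance is finite.

### 7.3. Additive errors and the Halfin–Whitt regime.

The work decomposition bound of [7] has an additive error of order $n$ and assumes bounded mean residual lives. In Theorem 2 the additive error is $(n-1)(1-\rho)r$, which vanishes in classical heavy traffic.

If $\lambda=n-B\sqrt n$, Theorem 2 gives
$$\frac q{\sqrt n}\le r\,(B^{-1}+B)$$
for every $n$. In the small-$B$ regime studied in [6], this is Kingman's expression up to the factor $1+B^2$, and no limit in $n$ is needed.

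## 8. Conclusion and open questions.

We proved Kingman's bound (1) for all $M/GI/n$ queues with at most eleven servers, and for every $n$ outside the range $2<\beta<1+\sqrt{2n\log n}$.

This falls short of the full conjecture. At $n=12$ and $\lambda=10$, the two sides of (2) are approximately $6.13$ and $6.81$. The ranges covered by our two bounds thus no longer meet. We regard this as a limitation of the estimates rather than evidence against (1).

The proofs identify where information is lost. Inequality (1) is equivalent to $\kappa\le(\lambda+1)r$, whereas Section 4 proves $\kappa\le(n-1)r$. That argument takes no account of the several servers that are typically idle together. In Section 5, identity (11) is exact, and Lemma 5 is the only inequality used. It replaces the marginal cost at the congested state $\Lambda_0$ by the marginal cost at $\pi$. A quantitative version of Lemma 5 would immediately extend Theorem 1 to more servers.

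Lemmas 4 and 6 rest only on Poisson's equation and on a change of variables. It would be interesting to apply them to the probability of delay, for which the proof of Lemma 5 below does not apply.

## 9. Appendix.

We prove Lemma 5. The induction is in the spirit of Weber's analysis of the marginal benefit of a server [16].

Work in absolute time. For fixed release times $t_1\le\dots\le t_k$, let $C(x)$ be the expected sum of the start times of these $k$ jobs under FCFS, when server $i$ is first available at time $x_i\in\mathbb R$. The function $C$ is continuous, symmetric and increasing. Define the operators
$$(\mathsf AC)(x)=\min x+\mathbb EC(x\oplus S),\qquad(\mathsf R_tC)(x)=C(x_1\vee t,\dots,x_n\vee t).$$
If $C'$ corresponds to the list $t_2,\dots,t_k$, then $C=\mathsf R_{t_1}\mathsf AC'$. The empty list corresponds to the zero function.

### 9.1. The function $C$ is supermodular.

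By continuity we may assume that $S\ge\delta>0$. We use induction on $k$. Fix $x_3,\dots,x_n$ and let $m$ be their minimum, with $m=\infty$ if $n=2$.

Cut the $(x_1,x_2)$ plane by a grid that is the same in both coordinates and has mesh at most $\delta$. Include $m$ and $t_2$ among the grid values when they are defined and finite. Mixed second differences are additive over cells, and any given rectangle is a union of cells of such a grid. It therefore suffices to treat one cell.

Suppose the cell is off the diagonal, or lies in $\{x_1,x_2\ge m\}$. Then one fixed server $i$ has the smallest coordinate throughout the cell. With $\tau=x_i\vee t_1$, the value $C(x)$ equals $\tau$ plus the expectation of $C'$ evaluated with $x_i$ replaced by $\tau+S$. This is supermodular by the induction hypothesis.

There remains a diagonal cell $[a,b]^2$ with $b\le m$. There are two cases.

- Suppose $k=1$ or $b\le t_2$. The larger of $x_1,x_2$ then affects no start time. Hence $C$ is an increasing function of $\min(x_1,x_2)$ on the cell, and such functions are supermodular.
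- Suppose $a\ge t_2$. Since $b-a\le\delta$, the first two jobs start on servers 1 and 2, in some order. Their service times $S_1,S_2$ are exchangeable, so
$$C(x)=x_1+x_2+\mathbb EC''(x_1+S_1,x_2+S_2,x_3,\dots,x_n),$$
where $C''$ corresponds to $t_3,\dots,t_k$. This is supermodular by the induction hypothesis.

### 9.2. The function $\mathsf AC-C$ is increasing.

For the empty list this function is $\min x$. Assume the claim for $C'$, and put $\widetilde C=\mathsf AC'$. Then
$$(\mathsf A\widetilde C-\widetilde C)(x)=\mathbb E\big[(\mathsf AC'-C')(x\oplus S)\big],$$
which is increasing in $x$. On $\{\min x\ge t_1\}$ we have $C=\widetilde C$ and $\mathsf AC=\mathsf A\widetilde C$. The claim therefore holds on this region.

On $\{x_1=\min x\le t_1\}$, we have
$$(\mathsf AC-C)(x)=x_1+\mathbb E\,C\big((x_1+S)\vee t_1,x_2,\dots,x_n\big)-C(t_1,x_2,\dots,x_n).$$
This increases in $x_1$ because $C$ is increasing. It increases in the other coordinates by Section 9.1. Continuity and symmetry complete the induction.

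### 9.3. Proof of Lemma 5.

Start from $w+y\mathbf 1$ and move the time origin to $y$. The servers are then available at times $w$. A Poisson number $N$ of jobs have been released before the new origin, and the remaining arrivals form an independent Poisson process.

Let $C$ correspond to the arrivals in $[0,T]$ on the new clock. Since $\min w=0$, an additional job placed first starts at time zero. Therefore
$$M(w+y\mathbf 1)=\lim_{T\to\infty}\mathbb E\big[(\mathsf A^{N+1}C-\mathsf A^NC)(w)\big],\qquad M(w)=\lim_{T\to\infty}\mathbb E\big[(\mathsf AC-C)(w)\big].$$
For every $j\ge0$, Section 9.2 gives
$$(\mathsf A^{j+1}C-\mathsf A^jC)(w)=\mathbb E\big[(\mathsf AC-C)(w\oplus S_1\oplus\dots\oplus S_j)\big]\ge(\mathsf AC-C)(w),$$
where the expectation is over $S_1,\dots,S_j$. Averaging over $N$ and the arrivals, and letting $T\to\infty$, proves the lemma. ∎
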